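\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bX}{\bar{X}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{It\^o's Formula and the Bellman Equation for Measurable Functions}
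\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an $\R^d$-valued semimartingale and let $u$ be a measurable function such that $u(t,X_t)$ is a semimartingale. We show that $u$ has an approximate time derivative, gradient and Hessian at $(t,X_t)$ for almost every $t$ at which the diffusion matrix of $X$ is invertible. If the differential characteristics of $X$ and the inverse diffusion matrix are locally bounded, It\^o's formula holds with these derivatives, up to a term carried by an exceptional set that depends only on $u$. The jumps need not have any further structure, and without the bounds the formula can fail. As a consequence, the value function of a uniformly elliptic control problem with jumps and Borel data solves its Bellman equation pointwise almost everywhere.
\end{abstract}

\section{Introduction}\label{se:intro}

This paper is about the regularity that a function is forced to have if it transforms one given semimartingale into another. Let $X$ be a semimartingale with differential characteristics $\theta_t=(b_t,c_t,F_t)$ relative to a truncation function $h$. If $u$ is bounded and of class $C^{1,2}$, It\^o's formula shows that the drift of $u(t,X_t)$ is $L^{\theta_t}u(t,X_t)$, where
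\begin{multline}\label{eq:L}
 L^{\theta}u(t,x)=\partial_tu+b\cdot\nabla u+\tfrac12\tr(c\nabla^2u)\\
 +\int\big(u(t,x+y)-u(t,x)-h(y)\cdot\nabla u\big)\,F(dy).
\end{multline}
Often the information comes in the opposite order: $u(t,X_t)$ is known to be a semimartingale for probabilistic reasons, while $u$ is only known to be measurable. Kolmogorov's backward equation for a Markov process with rough coefficients is one instance.

Our main example is stochastic control in the weak formulation. Here one maximizes an expected reward over all laws under which $\theta_t$ belongs to a prescribed set $\Theta(t,X_t)$ of L\'evy triplets. Neufeld and Nutz \cite{NN14} proved that the characteristics depend measurably on the law. Together with the arguments of \cite{NvH}, this yields the dynamic programming principle for Borel data; see \cite{CN,Hol,NN17}. The value function $V$ obtained in this way is upper semianalytic. The usual purpose of dynamic programming is to derive the Bellman equation
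\[
 \sup_{\theta\in\Theta(t,x)}L^\theta V(t,x)+f(t,x)=0.
\]
In the presence of general jumps, this step has been carried out in the viscosity sense and under continuity assumptions on the data; e.g., \cite{CN,GMS,Hol,NN17}.

Our main results state that the derivatives in \eqref{eq:L} exist automatically. To any measurable $u$ we attach a set $G$ on which $u$ has approximate derivatives $\partial_tu$, $\nabla u$ and $\nabla^2u$. No process or probability enters its definition. Theorem~\ref{th:regularity} shows that $(t,X_t)\in G$ at almost every time when $c_t$ is invertible and $u(t,X_t)$ agrees with some semimartingale. This requires no bounds on the characteristics, nor their absolute continuity. Theorem~\ref{th:ito} shows that It\^o's formula is exact on $G$ if the characteristics and $c^{-1}$ are bounded. Without the bounds the derivatives still exist, but they can give the wrong drift (Proposition~\ref{pr:example}). Finally, Theorem~\ref{th:bellman} establishes the Bellman equation at almost every point, for Borel data.

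For scalar Brownian motion, the functions $u(x)$ that produce semimartingales are the differences of convex functions \cite{CJPS}. Time-dependent functions of scalar Brownian motion and of scalar diffusions with H\"older diffusion coefficient are characterized in \cite{CM,MT}; see also \cite{Low} for nonsmooth functions of scalar semimartingales. In higher dimensions, Krylov's version of It\^o's formula \cite{Kry80} assumes Sobolev regularity of $u$. The closest analytic results are the following. A function whose Laplacian is a measure is twice approximately differentiable almost everywhere, by the theory of \cite{CZ}, and the trace of its Hessian is the absolutely continuous part of that measure \cite{APR}. Solutions of uniformly elliptic equations with measurable coefficients are twice differentiable almost everywhere \cite{CCKS,Lin,Nad}, and Hessian estimates for a class of non-uniformly elliptic equations are obtained in \cite{KL}. Menne's second-order rectifiability theorem for integral varifolds \cite{Men} is a geometric relative of Theorem~\ref{th:regularity}. In our situation there is no equation to begin with, only a single process, which need not be Markov.

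The proof of Theorem~\ref{th:regularity} adapts the method of sliding paraboloids \cite{Sav,Tso,Wan}, applied to a supermartingale rather than a function. Near a typical time, $X$ is close to a Brownian motion. We add to $\pm u(t,X_t)$ a penalty for the expected future deviation from Brownian motion. This forces $X$ to be nearly Brownian on \emph{all} scales when it is started at a contact point. The contact sets for the two signs then have nearly full measure, and hence they intersect. To identify the drift, we have to exclude a local time. We show that an elliptic process cannot enter or leave a set continuously at points of uniform density one, and conclude with the balayage formula of Az\'ema and Yor \cite{Yor}.

Section~\ref{se:main} contains the definitions and the statements, and Section~\ref{se:aux} collects three tools. The differentiability of $u$ is proved in Section~\ref{se:diff}, It\^o's formula and the counterexample in Section~\ref{se:ito}, and the Bellman equation in Section~\ref{se:bellman}.

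\section{Main Results}\label{se:main}

\subsection{Basic Definitions and Notation}

Filtrations satisfy the usual conditions unless stated otherwise. On $\Omega\times\R_+$, ``a.e.''\ refers to $P\otimes dt$. The characteristics $(B,C,\nu)$ of an $\R^d$-valued semimartingale $X$ are taken relative to $h(y)=y\1_{\{|y|\le1\}}$; see \cite{JS}. We write $c$ for a predictable density of the absolutely continuous part of $C$, and we set $\bX_t=(t,X_t)$. Total variation is denoted by $\Var$, matrices carry the Euclidean norm, and $I$ is the identity matrix. For a L\'evy triplet $\theta=(b,c,F)$, let
\[
 \|\theta\|=|b|+|c|+|c^{-1}|+\int|y|^2\wedge1\,F(dy),
\]
with $\|\theta\|=\infty$ if $c$ is singular.

\begin{definition}
Let $\zeta$ be a stopping time. We call $X$ \emph{elliptic on $[0,\zeta]$} if its characteristics are absolutely continuous on $[0,\zeta]$ and their densities $\theta_t=(b_t,c_t,F_t)$ satisfy $\|\theta_t\|\le\Lambda$ a.e.\ on $[0,\zeta]$, for some constant $\Lambda$. If $\zeta=\infty$, we simply call $X$ elliptic.
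\end{definition}

We equip $\R^{1+d}$ with the parabolic distance
\[
 \dist\big((t,x),(t',x')\big)=|t-t'|^{1/2}\vee|x-x'|
\]
and write $Q_r(z)$ for the closed ball of radius $r$ around $z=(t,x)$. Lebesgue measure is denoted by $|\cdot|$. It is doubling, so the Vitali covering theorem and the Lebesgue density theorem hold for these balls; density points are always understood in this sense. The closed centered ball of radius $r$ in $\R^d$ is $\BB_r$. The symbol $\lesssim$ hides a constant depending only on $d$ and, for elliptic processes, on $\Lambda$.

Let $u:\R^{1+d}\to\R$ be universally measurable. Functions given on a subset of $\R^{1+d}$ are extended by zero.

\begin{definition}
A \emph{chart} for $u$ consists of compact sets $D\subseteq\hD\subseteq\R^{1+d}$ and a compactly supported $\varphi\in C^{1,2}(\R^{1+d})$ such that $u=\varphi$ on $\hD$ and
\begin{equation}\label{eq:eta}
 \eta(r):=\sup_{z\in D,\ s\le r}\frac{|Q_s(z)\setminus\hD|}{|Q_s(z)|}\to0\quad\mbox{as }r\downarrow0.
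\end{equation}
On $D$, we define $(\partial_tu,\nabla u,\nabla^2u):=(\partial_t\varphi,\nabla\varphi,\nabla^2\varphi)$.
\end{definition}

These are the approximate derivatives of $u$. They do not depend on the chart, because the derivatives of a $C^{1,2}$ function vanish at the density points of its zero set. We fix a sequence of charts such that
\[
 G=\bigcup_kD_k
\]
is maximal up to Lebesgue nullsets, and call $G$ the \emph{regular set} of $u$. It may be empty. By the density theorem and Egorov's theorem,
\begin{equation}\label{eq:maximal}
 |\{u=\varphi\}\setminus G|=0\quad\mbox{for all }\varphi\in C^{1,2}(\R^{1+d}).
\end{equation}
On $G$, we define $L^\theta u$ by \eqref{eq:L}, with the convention $\infty-\infty=-\infty$ in the integral.

\subsection{Main Results}

\begin{theorem}\label{th:regularity}
Let $X$ be an $\R^d$-valued semimartingale, $Y$ a real semimartingale, and $u$ a universally measurable function with regular set $G$. Then
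\[
 \bX_t\in G\quad\mbox{a.e.\ on}\quad\{Y_t=u(\bX_t),\ \det c_t>0\}.
\]
\end{theorem}

The condition on $c$ cannot be dropped, as $X\equiv0$ and $u=\1_{\{x=0\}}$ show. The next result is It\^o's formula on the regular set.

\begin{theorem}\label{th:ito}
In the setting of Theorem~\ref{th:regularity}, let $X$ be elliptic on $[0,\zeta]$ and suppose that $Y_t=u(\bX_t)$ a.e.\ on $[0,\zeta]$. Then $\bX_t\in G$ a.e.\ on $[0,\zeta]$, and the following hold for $t\le\zeta$.
\begin{enumerate}
\item For any chart, with $H_s=\1_D(\bX_{s-})$ and all derivatives evaluated at $\bX_{s-}$,
\begin{multline}\label{eq:ito}
 \int_0^tH_s\,dY_s=\int_0^tH_s\nabla u\cdot dX_s
 +\int_0^tH_s\big(\partial_tu+\tfrac12\tr(c_s\nabla^2u)\big)\,ds\\
 +\sum_{0<s\le t}H_s\big(\Delta Y_s-\nabla u\cdot\Delta X_s\big).
\end{multline}
The series converges absolutely.
\item If $u$ is bounded and $Y$ is indistinguishable from $u(\bX)$ on $[0,\zeta]$, then
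\[
 u(\bX_t)=u(\bX_0)+M_t+\int_0^tL^{\theta_s}u(\bX_s)\,ds+K_t.
\]
Here $M$ is a local martingale, $K$ is predictable and of finite variation, and $dK$ is carried by the Lebesgue nullset $\{s:\bX_{s-}\notin G\}$. The jump integral in $L^{\theta_s}u(\bX_s)$ converges absolutely a.e.
\end{enumerate}
\end{theorem}

Locally bounded characteristics are covered by letting $\zeta\uparrow\infty$. Tanaka's formula shows that $K$ cannot be omitted. If $u(\bX)$ in (ii) is a martingale, then $K=0$ and
\[
 L^{\theta_t}u(\bX_t)=0\quad\mbox{a.e.}
\]
This is Kolmogorov's backward equation, with no regularity assumed of the coefficients or of the solution. In contrast to Theorem~\ref{th:regularity}, the bound on the characteristics matters here.

\begin{proposition}\label{pr:example}
Let $d=2$. There are a bounded Borel function $u=u(x)$, a stopping time $\zeta$ and semimartingales $X,Y$ with $Y=u(X)$ on $[0,\zeta)$ such that $X$ has absolutely continuous characteristics with $c=I$ on $[0,\zeta]$, but \eqref{eq:ito} fails.
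\end{proposition}

We turn to the control problem. Let $X$ be the canonical process on Skorohod space. Let $\Theta(t,x)$, $(t,x)\in\R_+\times\R^d$, be sets of L\'evy triplets such that $\Theta$ has a Borel graph, for the Borel structure used in \cite{NN14}. Denote by $\fP(t,x)$ the set of laws under which $X=x$ on $[0,t]$ and, after $t$, $X$ is a semimartingale with absolutely continuous characteristics satisfying $\theta_s\in\Theta(\bX_s)$ a.e. Given $T>0$ and bounded Borel functions $f$ and $g$, set
\[
 V(t,x)=\sup_{P\in\fP(t,x)}E^P\bigg[\int_t^Tf(\bX_s)\,ds+g(X_T)\bigg],\quad t\le T.
\]
Moreover, let
\[
 \Theta_n(z)=\Big\{\theta\in\Theta(z):\ \|\theta\|+\int_{|y|>1}|y|\,F(dy)\le n\Big\},\qquad\Theta_\infty(z)=\bigcup_n\Theta_n(z).
\]

\begin{theorem}\label{th:bellman}
Suppose that there is $n_0$ such that $\Theta_{n_0}(z)\neq\emptyset$ for all $z$. Then almost every $z\in(0,T)\times\R^d$ belongs to the regular set of $V$ and satisfies
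\[
 \sup_{\theta\in\Theta_\infty(z)}L^\theta V(z)+f(z)\le0.
\]
If $\Theta=\Theta_{n_0}$, then
\[
 \sup_{\theta\in\Theta(z)}L^\theta V(z)+f(z)=0\quad\mbox{for almost every }z\in(0,T)\times\R^d.
\]
\end{theorem}

The sets $\Theta(z)$ need not be closed or convex. The L\'evy measures need not be dominated, and their small jumps need not be uniformly negligible. We make no claim of uniqueness: an equation that holds almost everywhere does not see the term $K$.

\section{Auxiliary Results}\label{se:aux}

We often condition on an event in $\cF_\sigma$, where $\sigma$ is a stopping time. This does not change the characteristics after $\sigma$. The first lemma is Krylov's estimate, in a form that allows for jumps; cf.\ \cite[Section~5]{XZ}.

\begin{lemma}\label{le:krylov}
Let $X$ be a semimartingale and $\Xi=\Var(B)+\tr C+(|y|^2\wedge1)*\nu$. For any finite stopping time $\sigma$, any $r\in(0,1]$ and any Borel set $A\subseteq\R^{1+d}$,
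\[
 E\int_\sigma^{\sigma+r^2}(\det c_s)^{\frac1{d+1}}\1_A(\bX_s)\,ds
 \lesssim\Big(\frac{|A|}{r^{d+2}}\Big)^{\frac1{d+1}}\big(r^2+E[\Xi_{\sigma+r^2}-\Xi_\sigma]\big).
\]
In particular, if $|A|=0$, then $\bX_t\notin A$ a.e.\ on $\{\det c_t>0\}$.
\end{lemma}

\begin{proof}
We use the following result of Krylov; see \cite[Lemma~5.1]{XZ} or \cite[proof of Lemma~4.1]{Kry20}. Given $0\le\psi\in C_c^\infty(\R^{1+d})$, there is a smooth $v$ with $0\le v\lesssim\|\psi\|_{L^{d+1}}$ and $|\nabla v|\le v$ such that
\[
 \beta\partial_tv+\tr(a\nabla^2v)-(\beta+\tr a)v+(\beta\det a)^{\frac1{d+1}}\psi\le0
\]
for all $\beta\ge0$ and all symmetric $a\ge0$. Taking $\beta=0$ gives $\nabla^2v\le vI$. Hence $v_r(t,x)=r^2v(t/r^2,x/r)$ satisfies
\[
 v_r(t,x+y)-v_r(t,x)-h(y)\cdot\nabla v_r(t,x)\le\|v\|_\infty(|y|^2\wedge1).
\]
By It\^o's formula, the differential of the predictable part of $v_r(\bX)$ is at most
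\[
 \|v\|_\infty(ds+d\Xi_s)-(\det(c_s/2))^{\frac1{d+1}}\psi(s/r^2,X_s/r)\,ds.
\]
Localize, take expectations and use $0\le v_r\le r^2\|v\|_\infty$. The estimate follows for open sets by monotone approximation, and for Borel sets by outer regularity. The last claim follows by stopping, since $\Xi$ is locally bounded.
\end{proof}

If $X$ is elliptic, then removing the jumps larger than one and applying Doob's inequality gives
\begin{equation}\label{eq:moment}
 E\Big[\sup_{s\le t}|X_{\sigma+s}-X_\sigma|^2\wedge1\,\Big|\,\cF_\sigma\Big]\lesssim t,\quad t\le1.
\end{equation}

\begin{lemma}\label{le:density}
Let $X$ be elliptic and let $D\subseteq\hD$ be compact sets satisfying \eqref{eq:eta}. For $r\in(0,1]$, set $\delta=\delta(r)=r\vee\eta(3r)^{1/(2d+2)}$. Then for any finite stopping time $\sigma$,
\[
 P\bigg[\int_\sigma^{\sigma+\delta r^2}\1_{\hD}(\bX_s)\,ds<\frac{\delta r^2}2\,\bigg|\,\cF_\sigma\bigg]\lesssim\delta
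 \quad\mbox{on }\{\dist(\bX_\sigma,D)\le r\}.
\]
\end{lemma}

\begin{proof}
After a finite $\cF_\sigma$-measurable partition, we may assume that $\bX_\sigma\in Q_{2r}(z)$ for a fixed $z\in D$. By \eqref{eq:moment}, the probability of leaving $Q_{3r}(z)$ by time $\sigma+\delta r^2$ is $\lesssim\delta$. By Lemma~\ref{le:krylov}, the expected time spent in $Q_{3r}(z)\setminus\hD$ during this period is $\lesssim\delta^2r^2$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{le:convex}
Let $w$ be continuous on $(0,1)\times\R^d$, convex in $x$ and nondecreasing in $t$.
\begin{enumerate}
\item For almost every $z$, we have $w(z')=\pi_z(z')+o(\dist(z,z')^2)$ as $z'\to z$, where $\pi_z(t',x')$ is the sum of a multiple of $t'$ and a polynomial in $x'$ of degree at most two.
\item There are $\varphi_k\in C^{1,2}(\R^{1+d})$ such that $\bigcup_k\{w=\varphi_k\}$ has full measure in $(0,1)\times\R^d$.
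\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the parabolic Alexandrov theorem \cite[Appendix~2]{Kry87}. Part (ii) follows from Whitney's construction. By the theorems of Egorov and Lusin, it suffices to consider a compact set $A$ on which the expansion is uniform and $z\mapsto\pi_z$ is continuous. Then $\pi_z-\pi_{z'}=o(r^2)$ on $Q_r(z)$, uniformly for $z,z'\in A$ with $\dist(z,z')\le r$. Since these are polynomials of bounded degree, $\partial_t^j\nabla^i(\pi_z-\pi_{z'})=o(r^{2-2j-i})$ there.

Take a partition of unity $(\psi_l)$ associated with a Whitney decomposition of $A^c$ into parabolic cubes of sizes $r_l$, so that $|\partial_t^j\nabla^i\psi_l|\lesssim r_l^{-2j-i}$ for $2j+i\le2$. Let $z_l\in A$ be a point nearest to the $l$-th cube. Define $\varphi=w$ on $A$ and $\varphi=\sum_l\psi_l\pi_{z_l}$ on $A^c$. The above estimates yield
\[
 \partial_t^j\nabla^i(\varphi-\pi_z)(z')=o\big(\dist(z,z')^{2-2j-i}\big),\quad z\in A,\ 2j+i\le2,
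\]
where for $z'\in A$ the derivatives of $\varphi$ are read as those of $\pi_{z'}$. Thus $\varphi\in C^{1,2}$.
\end{proof}

\section{Second-Order Differentiability}\label{se:diff}

We first treat processes close to Brownian motion. Let $X$ be a semimartingale on $[0,1]$ with $|\Delta X|\le1$ and let $\Gamma$ be a progressively measurable set. The \emph{defect} of $(X,\Gamma)$ is the predictable increasing process
\[
 R_t=\Var(B)_t+\Var(s\mapsto C_s-sI)_t+|y|^2*\nu_t+\int_0^t\1_{\Gamma^c}\,ds.
\]
Assume that $E[R_1]<\infty$, and let $\gamma$ be the standard normal law on $\R^d$. It\^o's formula for the solution of the backward heat equation gives
\begin{equation}\label{eq:gauss}
 \bigg|E\Big[\psi\Big(\frac{X_{s+r^2}-X_s}r\Big)\Big|\cF_s\Big]-\int\psi\,d\gamma\bigg|
 \lesssim\frac{\|\psi\|_{C^2}}{r^2}E[R_{s+r^2}-R_s|\cF_s]
\end{equation}
for $\psi\in C_b^\infty(\R^d)$ and $s+r^2\le1$.

Fix a smooth convex function $\varrho$ with $\varrho(x)=|x|^2/2$ on $\BB_3$, $|\nabla\varrho|\le4$ and $\nabla^2\varrho\le I$. We set
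\[
 q(t,x)=t/2+\varrho(x),\qquad\kappa=(d+1)/2,\qquad\cQ=[\tfrac14,\tfrac34]\times\BB_1.
\]
The following lemma is the core of the proof.

\begin{lemma}\label{le:envelope}
There are $a,\delta>0$, depending only on $d$, with the following property. Suppose that $|X_0|\le\delta$ and $E[R_1]\le\delta$. Let $S\ge0$ be a c\`adl\`ag process such that $S+R$ is a supermartingale and $E[S_0]\le2\delta$, and set $Z=S/a+q(\bX)$. Then there exist a function $w$ as in Lemma~\ref{le:convex} and a compact set $\Sigma\subseteq(0,1)\times\R^d$ such that
\begin{enumerate}
\item $w(\bX_t)\le Z_t$ a.s.\ for each $t$,
\item $|\Sigma\cap\cQ|\ge\frac34|\cQ|$,
\item $|\Sigma\cap A|=0$ whenever $A$ is a Borel set and, for some $\alpha>0$, we have $Z_t\ge w(\bX_t)+\alpha$ a.e.\ on $\Gamma\cap\{\bX_t\in A\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1/16)$ so small that $\cQ'=[\frac14-2\eps,\frac34]\times\BB_{1+\sqrt{2\eps}}$ satisfies
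\begin{equation}\label{eq:choiceEps}
 (1-\eps)^{d+1}|\cQ|-|\cQ'\setminus\cQ|\ge\tfrac34|\cQ|.
\end{equation}
We shall choose $a$ small depending on $\eps$, and then $\delta$ small depending on $\eps$ and $a$.

\emph{Step 1: The envelope.} For $p\in\BB_3$, let $U^p=Z-p\cdot X$. By It\^o's formula, the differential of the predictable part of $q(\bX)-p\cdot X$ is at most $\kappa\,dt$ plus a dimensional multiple of $dR$. Its martingale part is square-integrable. Hence, for small $a$,
\begin{equation}\label{eq:super}
 U^p_t+\frac{R_t}{2a}-\kappa t\quad\mbox{is a supermartingale.}
\end{equation}
Define the deterministic functions
\[
 m(t,p)=\inf_{s\in[t,1]}\essinf_\omega U^p_s(\omega),\qquad m_0(t,p)=\frac{t-|p|^2}2.
\]
Since $S\ge0$ and $m_0(t,p)=\min_x(q(t,x)-p\cdot x)$, we have $m_0\le m<\infty$. The function $m$ is concave in $p$. For $s\le t'$, \eqref{eq:super} yields $U^p_s\ge m(t',p)-\kappa(t'-s)$, and therefore
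\begin{equation}\label{eq:lip}
 0\le m(t',p)-m(t,p)\le\kappa(t'-t),\quad t\le t'.
\end{equation}
In particular, $m$ is continuous on $[0,1]\times\BB_2$. The function
\[
 w(t,x)=\max_{p\in\BB_2}\big(m(t,p)+p\cdot x\big)
\]
is Lipschitz, convex in $x$ and nondecreasing in $t$, and it satisfies (i).

Let $(t,p)\in[\frac18,1]\times\BB_1$. By \eqref{eq:gauss}, $P[|X_t-p|^2\le\eps]$ has a positive lower bound depending only on $d$ and $\eps$, once $\delta$ is small. On the other hand, $P[S_t>a\eps/2]\le4\delta/(a\eps)$. For small $\delta$, we thus have both $|X_t-p|^2\le\eps$ and $S_t\le a\eps/2$ with positive probability. This shows that
\begin{equation}\label{eq:close}
 m_0\le m\le m_0+\eps\quad\mbox{on }[\tfrac18,1]\times\BB_1.
\end{equation}

\emph{Step 2: Contact points.} We call $(t,x,p)\in\cQ'\times\BB_1$ a contact triple if for every $n\ge1$ there is $t_n$ with $|t_n-t|<1/n$ such that
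\[
 \Omega_n=\big\{|X_{t_n}-x|<1/n,\ U^p_{t_n}<m(t,p)+1/n\big\}
\]
has positive probability. As $m$ is continuous, the contact triples form a compact set. Let $\Sigma\subseteq\cQ'$ be its projection onto the coordinates $(t,x)$.

We claim that for every $(t_0,p)\in\cQ$,
\begin{equation}\label{eq:onto}
 \mbox{there is a contact triple $(t,x,p)$ with }m(t,p)=m_0(t_0,p).
\end{equation}
Indeed, by \eqref{eq:close} there is a largest $t$ with $m(t,p)=m_0(t_0,p)$, and it lies in $[t_0-2\eps,t_0]$. Since $t$ is the largest, the infimum defining $m(t,p)$ is approached along times $t_n\to t$. On the event $\{U^p_{t_n}<m(t,p)+1/n\}$, we have
\[
 \varrho(X_{t_n})-p\cdot X_{t_n}+|p|^2/2<\eps+1/n,
\]
and so $|X_{t_n}-p|^2<2\eps+2/n$. We may shrink these events so that $X_{t_n}$ is nearly constant on them and then pass to a subsequence. This gives \eqref{eq:onto}.

\emph{Step 3: The process started at a contact point.} Fix a contact triple $(t,x,p)$ and write $z=(t,x)$. By \eqref{eq:lip},
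\begin{equation}\label{eq:lower}
 \hw(s,y):=w(s,y)-m(t,p)-p\cdot y\ge-\kappa(t-s)^+.
\end{equation}
Let $E_n$ be the expectation under $P[\,\cdot\,|\Omega_n]$. For $s\le1/8$ and large $n$, \eqref{eq:super} yields
\begin{equation}\label{eq:key}
 E_n\Big[\big(Z-w(\bX)\big)_{t_n+s}+\hw(\bX_{t_n+s})+\frac{R_{t_n+s}-R_{t_n}}{2a}\Big]\le\kappa s+\frac1n.
\end{equation}
Each of the three terms is at least $-\kappa/n$, so each has expectation at most $\kappa s+O(1/n)$.

Let $r^2\le1/8$. The bound on the third term shows that
\begin{equation}\label{eq:first}
 \limsup_n\,\sup_{s\le r^2}E_n|X_{t_n+s}-X_{t_n}|\lesssim r.
\end{equation}
Thus the conditional laws of $(X_{t_n+r^2}-X_{t_n})/r$ have a weak limit point $\mu_r$. By \eqref{eq:key} and \eqref{eq:gauss},
\begin{equation}\label{eq:mean}
 \int\hw(t+r^2,x+ry)\,\mu_r(dy)\le\kappa r^2,\qquad\Big|\int\psi\,d(\mu_r-\gamma)\Big|\lesssim a\|\psi\|_{C^2}.
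\end{equation}
The second estimate is uniform in $r$. For $\ell$ large and $a$ small, depending only on $d$ and $\eps$, it implies that for every unit vector $e$,
\begin{equation}\label{eq:mu}
 \mu_r\{y\cdot e\ge2\}\gtrsim1,\qquad\mu_r(\BB_\ell)\ge1-\eps,\qquad\int_{\BB_\ell}(y\cdot e)^2\,d\mu_r\ge1-\eps.
\end{equation}

The function $y\mapsto\hw(t+r^2,x+ry)$ is nonnegative and convex. Given $y_0\in\BB_2$, it is at least its value at $y_0$ on some half-space $\{y\cdot e\ge2\}$. By \eqref{eq:mean} and \eqref{eq:mu}, this value is $\lesssim r^2$. Monotonicity in time and \eqref{eq:lower} now give
\begin{equation}\label{eq:quadratic}
 |\hw|\lesssim r^2\quad\mbox{on }[t-r^2,t+r^2]\times(x+\BB_{2r}).
\end{equation}
Consequently, $\hw(z)=0$ and $w(t,\cdot)$ is differentiable at $x$ with gradient $p$. Moreover, the spatial subgradients of $\hw$ on $Q_r(z)$ are of size $\lesssim r$.

Suppose in addition that Lemma~\ref{le:convex}(i) applies at $z$. Then
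\begin{equation}\label{eq:blowup}
 r^{-2}\hw(t+r^2s,x+ry)\to\beta s+\tfrac12y\cdot My
\end{equation}
locally uniformly as $r\downarrow0$, for some $\beta\ge0$ and some symmetric $M\ge0$. Restricting the integral in \eqref{eq:mean} to $\BB_\ell$ and using \eqref{eq:mu}, we obtain $(1-\eps)(2\beta+\tr M)\le d+1$. The inequality of arithmetic and geometric means yields
\begin{equation}\label{eq:jacobian}
 \beta\det M\le J:=\tfrac12(1-\eps)^{-(d+1)}.
\end{equation}

\emph{Step 4: Proof of (ii).} By Step~3, the slope $p$ in a contact triple is determined by $z=(t,x)$. Hence we can define a map on $\Sigma$ by
\[
 \Phi(z)=(m(t,p),p)=\big(w(z)-x\cdot\nabla w(z),\,\nabla w(z)\big).
\]
It is continuous because its graph is compact. By \eqref{eq:onto}, $\Phi(\Sigma)$ contains $\{(m_0(t_0,p),p):(t_0,p)\in\cQ\}$, so that $|\Phi(\Sigma)|\ge|\cQ|/2$.

Fix $z\in\Sigma$ and let $\hw$ be as above. Up to an affine change of variables in the target which preserves volume, $\Phi$ is the map
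\[
 z'=(t',x')\mapsto\big(\hw(z')-(x'-x)\cdot\nabla\hw(z'),\,\nabla\hw(z')\big).
\]
Thus \eqref{eq:quadratic} gives $|\Phi(\Sigma\cap Q_r(z))|\lesssim r^{d+2}$, uniformly in $z\in\Sigma$. It follows that $\Phi$ maps nullsets to nullsets.

If \eqref{eq:blowup} holds at $z$, then by convexity the subgradients also converge locally uniformly. Divide the two components of the last map by $r^2$ and $r$, respectively. The image of $\Sigma\cap Q_r(z)$ then lies within $o(1)$ of the compact set
\[
 \big\{(\beta s-\tfrac12y\cdot My,\,My):(s,y)\in Q_1(0)\big\},
\]
whose measure is $\beta\det M\,|Q_1(0)|$. By \eqref{eq:jacobian},
\[
 \limsup_{r\downarrow0}\frac{|\Phi(\Sigma\cap Q_r(z))|}{|Q_r(z)|}\le J\quad\mbox{for almost every }z\in\Sigma.
\]
Vitali's covering theorem now shows that $|\Phi(\Sigma)|\le J|\Sigma|$. Therefore $|\Sigma|\ge(1-\eps)^{d+1}|\cQ|$, and (ii) follows from \eqref{eq:choiceEps}.

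\emph{Step 5: Proof of (iii).} It suffices to show that no $z\in\Sigma$ is a density point of $A$. We estimate the $E_n$-expected time in $[t_n,t_n+r^2]$ spent in three sets, up to errors that vanish as $n\to\infty$. By \eqref{eq:key}, the time in $\Gamma\cap\{\bX\in A\}$ is at most $\kappa r^4/\alpha$. Also by \eqref{eq:key}, the time in $\Gamma^c\cup\{|c-I|>1/2\}$ is at most $4a\kappa r^2$, which is less than $r^2/4$ for small $a$. By \eqref{eq:first}, the time in $\{\bX\notin Q_{\lambda r}(z)\}$ is at most $r^2/4$ if $\lambda$ is a large dimensional constant.

For small $r$ and large $n$, this leaves an expected time of at least $r^2/4$ during which $c\ge I/2$ and $\bX\in Q_{\lambda r}(z)\setminus A$. As $E_n[\Xi_{t_n+r^2}-\Xi_{t_n}]\lesssim r^2$ for large $n$, Lemma~\ref{le:krylov} yields $|Q_{\lambda r}(z)\setminus A|\gtrsim r^{d+2}$.
\end{proof}

We apply the lemma twice, once for each sign of $Y$.

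\begin{proposition}\label{pr:half}
Let $|X_0|\le\delta$ and $E[R_1]\le\delta$, with $\delta$ as in Lemma~\ref{le:envelope}. Let $Y$ be the sum of a martingale on $[0,1]$ and an adapted c\`adl\`ag process $A^Y$ of integrable variation with $A^Y_0=0$. If $u$ is a Borel function with $Y=u(\bX)$ on $\Gamma$, then its regular set satisfies $|G\cap\cQ|\ge|\cQ|/2$.
\end{proposition}

\begin{proof}
Multiplying $Y$ and $u$ by a small constant, we may assume that $E[|Y_1|+\Var(A^Y)_1]\le\delta/2$. Let
\[
 S^\pm_t=E\big[R_1-R_t+\Var(A^Y)_1-\Var(A^Y)_t+|Y_1|\,\big|\,\cF_t\big]\pm Y_t.
\]
Then $S^\pm\ge0$, the processes $S^\pm+R$ are supermartingales, and $E[S^\pm_0]\le2\delta$. Let $Z^\pm$, $w^\pm$ and $\Sigma^\pm$ be given by Lemma~\ref{le:envelope}, and set $\tilde u=a(w^+-w^-)/2$. On $\Gamma$,
\[
 (u-\tilde u)(\bX)=\frac a2\big(Z^+-w^+(\bX)\big)-\frac a2\big(Z^--w^-(\bX)\big),
\]
and both brackets are nonnegative a.e. Applying (iii) to the sets $\{u>\tilde u+1/k\}$ shows that $u\le\tilde u$ a.e.\ on $\Sigma^+$. Likewise, $u\ge\tilde u$ a.e.\ on $\Sigma^-$. Thus $u=\tilde u$ a.e.\ on $\Sigma^+\cap\Sigma^-$, a set which covers at least half of $\cQ$. By Lemma~\ref{le:convex}(ii) and \eqref{eq:maximal}, this set is contained in $G$ up to a nullset.
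\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regularity}]
By Lemma~\ref{le:krylov} and \eqref{eq:maximal}, we may change $u$ on a Lebesgue nullset and assume that it is Borel. Stopping $Y$ just before it leaves a bounded set makes it special. After a further localization, we may assume that $Y$ is the sum of a martingale and a process of integrable variation.

Suppose that $\Gamma=\{Y=u(\bX),\ \det c>0,\ \bX\notin G\}$ has positive measure. For a.e.\ $(\omega,t)\in\Gamma$, the point $\bX_t$ is a density point of $G^c$, by Lemma~\ref{le:krylov}. Moreover, with $I_r=(t,t+r^2]$, Lebesgue's differentiation theorem shows that for a.e.\ $(\omega,t)\in\Gamma$,
\begin{equation}\label{eq:lebesgue}
\begin{gathered}
 \int_{I_r}|dB_s|=O(r^2),\\
 \int_{I_r}|dC_s-c_t\,ds|+\int_{I_r\times\R^d}|y|^2\wedge r\,d\nu+\int_{I_r}\1_{\Gamma^c}\,ds=o(r^2).
\end{gathered}
\end{equation}
For the jump term, note that the derivative of $(|y|^2\wedge k^{-1})*\nu$ decreases to zero a.e.\ as $k\to\infty$.

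Let $\delta'>0$. By Fubini's and Egorov's theorems, we can fix $t$, a positive definite matrix $\sigma$ and an event $\Omega'\in\cF_t$ of positive probability such that on $\Omega'$: \eqref{eq:lebesgue} holds a.s., $|\sigma^{-1}c_t\sigma^{-1}-I|\le\delta'$, and the density of $G$ in $Q_r(\bX_t)$ tends to zero uniformly. We work under $P[\,\cdot\,|\Omega']$ and in the filtration $(\cF_{t+r^2s})_{s\le1}$.

Let $X^r$ be obtained from $s\mapsto r^{-1}\sigma^{-1}(X_{t+r^2s}-X_t)$ by deleting the jumps larger than one. Let $\Gamma^r$ be the rescaled set $\Gamma$, restricted to the times before the first deleted jump. Three quantities are bounded by a constant multiple of $r^{-2}\int_{I_r\times\R^d}|y|^2\wedge r\,d\nu$: the compensator of the number of deleted jumps, the change of the first characteristic caused by the new truncation, and the compensator of the sum of the remaining squared jumps. By \eqref{eq:lebesgue} and Lenglart's inequality, the defect $R^r$ of $(X^r,\Gamma^r)$ therefore satisfies $P[R^r_1>2\delta'\,|\,\Omega']\to0$ as $r\downarrow0$.

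The first time at which $R^r\ge3\delta'$ is predictable. For small $r$, an announcing sequence provides a stopping time $\tau$ with $R^r_{\tau\wedge1}\le3\delta'$ and $P[\tau<1\,|\,\Omega']\le\delta'$. Stop $X^r$ at $\tau$ and replace $\Gamma^r$ by $\Gamma^r\cap[0,\tau]$. The expected defect is then at most $(4+\sqrt d)\delta'$, and we choose $\delta'$ so that this equals $\delta$.

Finally, partition $\Omega'$ into countably many events according to the position of $X_t$. On one of them, the conditional expectation of the defect is at most $\delta$ and $|r^{-1}\sigma^{-1}(X_t-x)|\le\delta$, where $x$ is a value taken by $X_t$ on that event. We condition on this event and add the initial value $r^{-1}\sigma^{-1}(X_t-x)$ to $X^r$. Proposition~\ref{pr:half} then applies to the process $Y_{t+r^2s}$ and the function $(s,y)\mapsto u(t+r^2s,x+r\sigma y)$. It shows that $G$ covers half of $\{(t+r^2s,x+r\sigma y):(s,y)\in\cQ\}$. For small $r$, this contradicts the choice of $\Omega'$.
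\end{proof}

\section{It\^o's Formula}\label{se:ito}

In the next two statements, $X$ is elliptic, $D\subseteq\hD$ are compact sets satisfying \eqref{eq:eta}, and $\cT=\{s\ge0:\bX_s\in\hD\}$. The point of the first one is that it holds at all times simultaneously.

\begin{lemma}\label{le:passage}
Almost surely, the following hold for all $t$ and all $\eps>0$:
\begin{enumerate}
\item if $\bX_t\in D$, then $|\cT\cap(t,t+\eps)|>0$,
\item if $t>0$ and $\bX_{t-}\in D$, then $|\cT\cap(t-\eps,t)|>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the waiting time
\[
 \vartheta_t=1\wedge\inf\{s>0:|\cT\cap(t,t+s)|>0\}.
\]
Let $e(r)\le1$ be the smallest constant such that, for all deterministic $t$,
\[
 E[\vartheta_t|\cF_t]\le e(r)\quad\mbox{a.s.\ on }\{\dist(\bX_t,D)\le r\}.
\]
By dyadic rounding, $E[\vartheta_t|\cF_t]\le e(2\rho)$ on $\{\dist(\bX_t,D)\le\rho\}$ for any $\cF_t$-measurable $\rho>0$. We first show that
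\begin{equation}\label{eq:wait}
 e(r)=o(r^2)\quad\mbox{as }r\downarrow0.
\end{equation}

Set $e^*(r)=\sup_{\rho\ge r}e(\rho)/(\rho^2\wedge1)$, which is finite. Let $r\le1$, let $\delta=\delta(r)$ be as in Lemma~\ref{le:density}, and put $t'=t+\delta r^2$ and $\xi=|X_{t'}-X_t|$. We have
\[
 \vartheta_t\le\delta r^2+\vartheta_{t'}\1_{\{|\cT\cap(t,t')|=0\}}.
\]
On $\{\dist(\bX_t,D)\le r\}$, we have $\dist(\bX_{t'},D)\le2(r\vee\xi)$ and hence
\[
 E[\vartheta_{t'}|\cF_{t'}]\le16\,e^*(4r)\,(r^2+\xi^2\wedge1).
\]
Lemma~\ref{le:density} and \eqref{eq:moment} now give
\[
 e(r)/r^2\lesssim\delta(r)\big(1+e^*(4r)\big).
\]
Since $\delta(r)\to0$, there is $r_0$ such that $e^*(r)\le e^*(r_0)\vee\frac12(1+e^*(r))$ for all $r\le r_0$. Thus $e^*$ is bounded, and the last display yields \eqref{eq:wait}.

Fix $T>0$ and $\eps,\alpha\in(0,1)$. Let $\Omega_0$ be the event that some $t\le T$ satisfies $\bX_t\in D$ and $|\cT\cap(t,t+2\eps)|=0$. Given $n$, let
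\[
 t_j=j4^{-n},\qquad\rho_j=2^{-n}\vee\sup_{s\in[t_{j-1},t_j]}|X_{t_j}-X_s|.
\]
On $\Omega_0$, consider the index $j$ with $t_{j-1}\le t<t_j$. For all large $n$, we have $\vartheta_{t_j}\ge\eps$ and, by right-continuity, $\dist(\bX_{t_j},D)\le\rho_j\wedge\alpha$. By \eqref{eq:moment}, $E[\rho_j^2\wedge1]\lesssim4^{-n}$. Fatou's lemma and Markov's inequality thus bound the outer probability of $\Omega_0$ by
\[
 \liminf_n\frac1\eps\sum_{j\le4^nT+1}E\big[e(2(\rho_j\wedge\alpha))\big]
 \lesssim\frac{T+1}\eps\sup_{r\le2\alpha}\frac{e(r)}{r^2}.
\]
Letting $\alpha\downarrow0$ proves (i).

(ii) For rational $s\ge0$, let $\Omega_s$ be the event that some $t>s$ satisfies $\bX_{t-}\in D$ and $|\cT\cap(s,t)|=0$. By (i), we may assume that $\bX\notin D$ on $[s,t)$. Let $\sigma_n$ be the first time from $s$ on at which $\dist(\bX,D)\le2^{-n}$. On $\Omega_s$, we have $\sigma_n<t$ and $\dist(\bX_{\sigma_n},D)>0$.

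Whenever $\sigma_n<\infty$ and this distance is positive, let $r\le2^{-n}$ be the power of two with $r/2<\dist(\bX_{\sigma_n},D)\le r$. Let $n$ be large and consider the interval $[\sigma_n,\sigma_n+\delta(r)r^2]$. By Lemma~\ref{le:density} and \eqref{eq:moment}, outside an event of probability $\lesssim\delta(2^{-n})$, this interval meets $\cT$ in positive measure and $\dist(\bX,D)\ge r/4$ on it. On $\Omega_s$, the second property forces the interval to end before $t$, which contradicts the first. Letting $n\to\infty$ shows that $\Omega_s$ is a nullset.
\end{proof}

\begin{proposition}[Locality]\label{pr:locality}
Let $N$ be a real semimartingale such that $N_s=0$ a.e.\ on $\cT$. Let $H_s=\1_D(\bX_{s-})$ for $s>0$ and $H_0=0$. Then $HN_-=0$, and $H_sN_s=0$ unless $\Delta X_s\neq0$. Moreover,
\[
 \int_0^tH_s\,dN_s=\sum_{s\le t}H_sN_s,
\]
and the series converges absolutely.
\end{proposition}

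\begin{proof}
By Lemma~\ref{le:passage}, $N_s=0$ whenever $\bX_s\in D$, and any $s$ with $H_s=1$ is a limit from the left of zeros of $N$. This gives the first two claims. The Tanaka--Meyer formula \cite[Section~IV.7]{Pro} for $\pm N$ shows that $\sum_{s\le t}\1_{\{N_{s-}=0\}}|N_s|<\infty$, which gives the absolute convergence.

Let $g_t=\sup\{s<t:N_s=0\}$, with $\sup\emptyset=0$, and $d_t=\inf\{s>t:N_s=0\}$. The balayage formula states that
\begin{equation}\label{eq:balayage}
 k_{g_t}N_t=k_0N_0+\int_0^tk_{g_s}\,dN_s
\end{equation}
for bounded predictable $k$. Indeed, for $k=\1_{[0,\sigma]}$ we have $k_{g_t}=\1_{\{t\le d_\sigma\}}$. Both sides then equal $N_{t\wedge d_\sigma}$, because $N_{d_\sigma}=0$ on $\{d_\sigma<\infty\}$ by right-continuity. The general case follows by a monotone class argument.

We take $k=H$. Let $(\sigma_i)$ be stopping times with disjoint graphs that exhaust $\{H=1,\ \Delta X\ne0\}$, and let $d_i=d_{\sigma_i}$. By Lemma~\ref{le:passage}(ii), we have $g_s=s$ when $H_s=1$, and $g_s=\sigma_i$ when $s\in(\sigma_i,d_i]$. Conversely, suppose that $g_s<s$ and $H_{g_s}=1$. As $N$ has no zero in $(g_s,s)$, Lemma~\ref{le:passage}(i) shows that $\bX_{g_s}\notin D$. Hence $g_s$ is a jump time of $X$, and so it is one of the $\sigma_i$. We conclude that
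\[
 H_{g_s}=H_s+\sum_i\1_{(\sigma_i,d_i]}(s).
\]
Furthermore,
\[
 \int_0^t\1_{(\sigma_i,d_i]}\,dN=N_t\1_{(\sigma_i,d_i]}(t)-N_{\sigma_i}\1_{\{\sigma_i<t\}}.
\]
Insert these identities into \eqref{eq:balayage} and use dominated convergence for stochastic integrals. The result is
\[
 \int_0^tH\,dN=H_tN_t+\sum_iN_{\sigma_i}\1_{\{\sigma_i<t\}}=\sum_{s\le t}H_sN_s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ito}]
The first assertion follows from Theorem~\ref{th:regularity}. After extending the probability space, we may continue $X$ after $\zeta$ by an independent Brownian motion, so that $X$ is elliptic. Given a chart, let $N=Y-\varphi(\bX)$. Proposition~\ref{pr:locality} applies to $N\1_{[0,\zeta)}$. It shows that $HN_-=0$ on $[0,\zeta]$ and that, for $t<\zeta$,
\begin{equation}\label{eq:chart}
 \int_0^tH\,dY=\int_0^tH\,d\varphi(\bX)+\sum_{s\le t}H_sN_s.
\end{equation}
The two sides have the same jump at $\zeta$, so \eqref{eq:chart} holds for $t\le\zeta$. As $HN=H\Delta N$, (i) follows from It\^o's formula for $\varphi$.

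In the setting of (ii), we have $H_sN_s=H_s(u-\varphi)(s,X_{s-}+\Delta X_s)$. The sum in \eqref{eq:chart} has finite variation and bounded jumps, hence locally integrable variation. Its compensator is the absolutely convergent integral
\[
 \int_0^tH_s\int(u-\varphi)(s,X_{s-}+y)\,F_s(dy)\,ds.
\]
Let $A$ be the predictable part of the bounded semimartingale $Y^\zeta$. We obtain $H\,dA=H\,L^\theta u(\bX)\,ds$ on $[0,\zeta]$ for each chart. Therefore $\1_G(\bX_-)\,dA=L^\theta u(\bX)\,ds$, and it remains to set $dK=\1_{G^c}(\bX_-)\,dA$.
\end{proof}

For the counterexample, we encode a sticky process in the position of $X$, using sets that Brownian motion is unlikely to visit.

\begin{proof}[Proof of Proposition~\ref{pr:example}]
Let $\beta$ be a Brownian motion reflected in $[0,1]$ and started at $0$. Normalize its local times $\ell^x$ so that $\beta-\ell^0+\ell^1$ is a martingale. Given summable weights $m_k>0$, let $Y$ be the time change of $\beta$ by the right-continuous inverse of $\ell^0+\sum_{k\ge0}m_k\ell^{2^{-k}}$. Then $Y$ takes values in $\{0\}\cup\{2^{-k}:k\ge0\}$. It stays at the level $2^{-k}$ for an exponential time and then jumps to a neighboring level. It never jumps from or to $0$, and it spends positive time at $0$ in every interval $[0,t]$. By optional sampling,
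\[
 Y_t-\int_0^t\1_{\{Y_s=0\}}\,ds+\frac1{m_0}\int_0^t\1_{\{Y_s=1\}}\,ds
\]
is a martingale. Its quadratic variation does not charge $\{Y_-=0\}$, by the occupation times formula and the absence of jumps from $0$. Hence
\begin{equation}\label{eq:sticky}
 \1_{\{Y_-=0\}}\,dY=\1_{\{Y=0\}}\,dt.
\end{equation}
Running $\beta$ until $\ell^0$ exceeds one, we find finite random variables $n_k$ and $\lambda_k$, not depending on the weights, with the following property: at most $n_k$ sojourns of $Y$ at $2^{-k}$ begin by time $1$, and each of them lasts at most $m_k\lambda_k$.

Let $W$ be an independent planar Brownian motion. Set $w_{-1}=1$ and choose recursively, for $k\ge0$:
\begin{enumerate}
\item $\eps_k\in(0,w_{k-1}]$ with $P[\eps_kn_k>2^{-k}]\le2^{-k}$, and an $\eps_k$-dense translate $\mathcal Z_k$ of a lattice, with $0\notin\mathcal Z_k$;
\item $w_k\in(0,\eps_k)$ such that $W$ comes within $3w_k$ of $\mathcal Z_k$ by time $1$ with probability at most $2^{-k-3}$, which is possible because points are polar;
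\item $m_k\le2^{-k}$ such that $W$ moves by $w_k$ during one of the above sojourns at $2^{-k}$ with probability at most $2^{-k-3}$.
\end{enumerate}
Let $\zeta$ be the minimum of $1$ and the first time at which one of the events in (ii) or (iii) occurs. Then $P[\zeta=1]\ge1/2$.

Define $X=W+J$ on $[0,1]$ as follows, and stop it at time $1$. On $\{Y=0\}$, let $J=0$. During a sojourn at $2^{-k}$ beginning at time $\sigma$, let $J$ be the vector from $W_\sigma$ to a nearest point of $\mathcal Z_k$. As $\sum_k\eps_kn_k<\infty$, $J$ is a pure jump process of finite variation, and it jumps only when $Y$ does. Thus $X$ has absolutely continuous characteristics and $c=I$ on $[0,1]$.

Let $u(x)=2^{-k}$ if $k$ is the smallest index such that $x$ is within $w_k$ of $\mathcal Z_k$, and $u(x)=0$ if there is no such index. Let $t<\zeta$. If $Y_t=0$, then $u(X_t)=u(W_t)=0$. If $Y_t=2^{-k}$, then $X_t$ is within $w_k$ of $\mathcal Z_k$, whereas for $j<k$ its distance to $\mathcal Z_j$ is at least $3w_j-\eps_k>w_j$. So $Y=u(X)$ on $[0,\zeta)$.

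By Lemma~\ref{le:krylov} and Egorov's theorem, there is a chart with $\varphi=0$ such that $E\int_0^\zeta H_s\,ds>0$. If \eqref{eq:ito} were true, we would have $\int_0^\zeta H\1_{\{Y_-=0\}}\,dY=0$. By \eqref{eq:sticky}, this integral equals $\int_0^\zeta H_s\,ds$.
\end{proof}

\section{The Bellman Equation}\label{se:bellman}

We work in the setting of Theorem~\ref{th:bellman}. The following existence result is of a classical type; cf.\ \cite{AP} and \cite[Section~2.6]{Kry80}.

\begin{lemma}\label{le:existence}
Let $\theta(\cdot)$ be a universally measurable selection of some $\Theta_n$. For each $(t,x)$, there is $P\in\fP(t,x)$ with $\theta_s=\theta(\bX_s)$ for a.e.\ $s>t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:krylov}, it suffices to solve the martingale problem for a Borel version of $\theta(\cdot)$. Mollify this version in $(t,x)$ to obtain $\theta^k(\cdot)$. The bound defining $\Theta_n$ is convex and hence preserved. The martingale problem for $\theta^k$ has a solution $P_k$ by \cite[Theorem~IX.2.31]{JS}, and the uniform bound makes $(P_k)$ tight. Let $P$ be a limit point. The estimate of Lemma~\ref{le:krylov} on expected occupation times is uniform in $k$ and passes to $P$.

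For $\psi\in C^3_b(\R^d)$, the functions $z\mapsto L^{\theta^k(z)}\psi(z)$ converge boundedly and a.e.\ to $z\mapsto L^{\theta(z)}\psi(z)$. Approximate the latter locally in measure by bounded continuous functions. The occupation estimate then allows us to pass to the limit, and we find that $\psi(X)-\int_t^\cdot L^{\theta(\bX_s)}\psi(\bX_s)\,ds$ is a $P$-martingale after $t$. This identifies the characteristics \cite[Theorem~II.2.42]{JS}.
\end{proof}

By the Jankov--von Neumann theorem \cite[Proposition~7.49]{BS}, $\Theta_{n_0}$ has a universally measurable selection $\theta^0(\cdot)$. In particular, all sets $\fP(t,x)$ are nonempty.

We use the dynamic programming principle in the following form, where $(\cF^0_s)$ is the raw canonical filtration. The function $V$ is upper semianalytic, and for $P\in\fP(t,x)$, the process $W_s=V(\bX_s)+\int_t^sf(\bX_r)\,dr$ satisfies
\begin{equation}\label{eq:dpp}
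 E^P[W_\tau|\cF^0_\sigma]\le W_\sigma
\end{equation}
for all $(\cF^0_s)$-stopping times $t\le\sigma\le\tau\le T$. This rests on \cite{NN14} and on the stability of the sets $\fP(t,x)$ under conditioning and pasting. See \cite[Theorem~2.3]{NvH}, and \cite[Theorem~4.29]{Hol} and \cite[Theorem~2.6]{CN} for state-dependent sets of triplets.

The process $W$ is not known to be right-continuous. Its regularization may differ from it at the jump times of $X$, and the next proof has to account for this.

\begin{lemma}\label{le:drift}
Let $P\in\fP(t,x)$ be such that $X$ is elliptic after $t$, and let $G$ be the regular set of $V$. Then $\bX_s\in G$ and $(L^{\theta_s}V+f)(\bX_s)\le0$ a.e.\ on $[t,T]$, and
\[
 V(t,x)-E^P[W_T]\ge-E^P\int_t^T(L^{\theta_s}V+f)(\bX_s)\,ds.
\]
\end{lemma}

\begin{proof}
We may take $t=0$. Let $Y$ be the right limit of $W$ along the rationals, with $Y_T=W_T$. It is a bounded c\`adl\`ag supermartingale in the usual augmentation $(\cF_s)$. Let $A$ be its predictable increasing process, so that $E[A_T]\le V(0,x)-E[W_T]$. The map $s\mapsto W_s\in L^1(P)$ has one-sided limits everywhere and is therefore continuous outside a countable set. Thus $Y=W$ a.e., and Theorem~\ref{th:ito} applies to $V$ and $Y-\int_0^\cdot f(\bX_s)\,ds$. In particular, $\bX\in G$ a.e.

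For a stopping time $\tau\le T$ of $(\cF^0_s)$, let $\tau^{(n)}=2^{-n}(\lfloor2^n\tau\rfloor+1)\wedge T$. Then $W_{\tau^{(n)}}\to Y_\tau$, and \eqref{eq:dpp} gives
\begin{equation}\label{eq:rightjump}
 E[W_\tau-Y_\tau|\cF^0_\tau]\ge0.
\end{equation}
Let $\tau_1<\tau_2<\cdots$ be the times at which $|\Delta X|>\eps$, and let $\tau_0=0$. Set
\[
 Y^\eps_s=Y_s+\sum_{i\ge1:\,\tau_i\le s}(W_{\tau_i}-Y_{\tau_i}).
\]
By \eqref{eq:rightjump}, $Y^\eps-Y$ is a submartingale. On the other hand, $Y^\eps$ is still a supermartingale. To see this, let $s<s'\le T$ and define
\[
 \beta_{i,n}=\tau_{i+1}\wedge(s')^{(n)},\qquad\alpha_{i,n}=\big((\tau_i\vee s)\wedge T\big)^{(n)}\wedge\beta_{i,n}.
\]
Then $Y^\eps_{s'}-Y^\eps_s=\sum_{i\ge0}\lim_n(W_{\beta_{i,n}}-W_{\alpha_{i,n}})$. Since $\alpha_{i,n}>s$ on $\{\alpha_{i,n}<\beta_{i,n}\}$, each term has nonpositive conditional expectation given $\cF_s$, by \eqref{eq:dpp}. The terms are bounded and the number of nonzero terms is integrable, so the claim follows.

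Fix a chart and let $N=Y-\int_0^\cdot f(\bX_s)\,ds-\varphi(\bX)$. By Proposition~\ref{pr:locality}, the process $\sum H|N|$ is locally integrable and jumps only when $X$ does. Hence its compensator has a density $\rho$ with respect to $ds$. Let $\rho^\eps$ be the corresponding density when the sum is restricted to $|\Delta X|\le\eps$. Then $\rho^\eps\downarrow0$ a.e.\ along $\eps=1/k$.

At the time $\tau_i$, we have $N+W-Y=(V-\varphi)(\bX)$. Thus \eqref{eq:chart} shows that the predictable part of $\int H\,dY^\eps$ has a density within $\rho^\eps$ of $H\ell^\eps$, where
\[
 \ell^\eps_s=(L^{\theta_s}\varphi+f)(\bX_s)+\int_{|y|>\eps}(V-\varphi)(s,X_s+y)\,F_s(dy).
\]
As $Y^\eps$ is a supermartingale and $Y^\eps-Y$ is a submartingale, it follows that
\begin{equation}\label{eq:twosides}
 H\ell^\eps\le\rho^\eps\quad\mbox{and}\quad-H\,dA\le(H\ell^\eps+\rho^\eps)\,ds.
\end{equation}

By \eqref{eq:rightjump}, we also have $(V-\varphi)^-(\bX_{\tau_i})\le E[|N_{\tau_i}|\,|\,\cF^0_{\tau_i}]$ on $\{\tau_i\le T\}$. Passing to compensators and letting $\eps\downarrow0$ gives
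\[
 H_s\int(V-\varphi)^-(s,X_s+y)\,F_s(dy)\le\rho_s<\infty\quad\mbox{a.e.}
\]
Therefore $\ell^\eps\to(L^\theta V+f)(\bX)$ a.e.\ on $\{H=1\}$. We let $\eps\downarrow0$ in \eqref{eq:twosides} and run through the charts defining $G$. This yields
\[
 -dA\le(L^\theta V+f)(\bX)\,ds\le0,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bellman}]
Let $\hD\subseteq(0,T)\times\R^d$ be compact and let $z$ be a density point of $\hD$. Lemma~\ref{le:density} with $D=\{z\}$ shows that
\begin{equation}\label{eq:visit}
 E^P\int_0^T\1_{\hD}(\bX_s)\1_{\{s>t\}}\,ds\ge\alpha>0
\end{equation}
for all $P\in\fP(z)$, $z=(t,x)$, under which $X$ is elliptic after $t$ with constant $\Lambda$. Here $\alpha$ depends on $\hD$, $z$ and $\Lambda$, but not on $P$.

Let $n\ge n_0$ and let $\theta(\cdot)$ be a universally measurable selection of $\Theta_n$. Then
\begin{equation}\label{eq:selection}
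 z\in G\quad\mbox{and}\quad L^{\theta(z)}V(z)+f(z)\le0\quad\mbox{for almost every }z\in(0,T)\times\R^d.
\end{equation}
Otherwise, the exceptional set would contain a compact set of positive measure. By \eqref{eq:visit}, the law from Lemma~\ref{le:existence}, started at a density point of this set, would contradict Lemma~\ref{le:drift}.

On each chart, we have
\[
 L^\theta V(z)=L^\theta\varphi(z)+\int(V-\varphi)(t,x+y)\,F(dy).
\]
This function of $(z,\theta)$ is upper semianalytic, by \cite[Proposition~7.48]{BS} applied to the finite measures $(|y|^2\wedge1)F(dy)$. Hence the set
\[
 \big\{(z,\theta):z\in G\cap((0,T)\times\R^d),\ \theta\in\Theta_n(z),\ L^\theta V(z)+f(z)>0\big\}
\]
is analytic and has a universally measurable selection over its projection. Extend this selection by $\theta^0(\cdot)$. By \eqref{eq:selection}, the projection is a nullset. Taking the union over $n$ proves the first assertion.

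Now let $\Theta=\Theta_{n_0}$. The function $\sup_{\theta\in\Theta(\cdot)}L^\theta V+f$ is upper semianalytic on $G$. If it does not vanish almost everywhere, it is at most $-\eps<0$ on a compact set $\hD$ of positive measure. Let $z$ be a density point of $\hD$. By Lemma~\ref{le:drift} and \eqref{eq:visit},
\[
 V(z)-E^P[W_T]\ge\eps\alpha\quad\mbox{for all }P\in\fP(z).
\]
This contradicts $V(z)=\sup_{P\in\fP(z)}E^P[W_T]$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{APR} L.~Ambrosio, A.~C. Ponce, and R.~Rodiac. Critical weak-$L^p$ differentiability of singular integrals. \emph{Rev. Mat. Iberoam.}, 36, 2020.

\bibitem{AP} S.~Anulova and H.~Pragarauskas. Weak Markov solutions of stochastic equations. \emph{Litovsk. Mat. Sb.}, 17, 1977.

\bibitem{BS} D.~P. Bertsekas and S.~E. Shreve. \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press, 1978.

\bibitem{CCKS} L.~Caffarelli, M.~G. Crandall, M.~Kocan, and A.~\'Swi\k{e}ch. On viscosity solutions of fully nonlinear equations with measurable ingredients. \emph{Comm. Pure Appl. Math.}, 49, 1996.

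\bibitem{CZ} A.~P. Calder\'on and A.~Zygmund. Local properties of solutions of elliptic partial differential equations. \emph{Studia Math.}, 20, 1961.

\bibitem{CM} R.~Chitashvili and M.~Mania. On functions transforming a Wiener process into a semimartingale. \emph{Probab. Theory Related Fields}, 109, 1997.

\bibitem{CJPS} E.~\c{C}inlar, J.~Jacod, P.~Protter, and M.~J. Sharpe. Semimartingales and Markov processes. \emph{Z. Wahrsch. Verw. Gebiete}, 54, 1980.

\bibitem{CN} D.~Criens and L.~Niemann. Nonlinear semimartingales and Markov processes with jumps. arXiv:2310.10546.

\bibitem{GMS} R.~Gong, C.~Mou, and A.~\'Swi\k{e}ch. Stochastic representations for solutions to parabolic Dirichlet problems for nonlocal Bellman equations. \emph{Ann. Appl. Probab.}, 29, 2019.

\bibitem{Hol} J.~Hollender. \emph{L\'evy-Type Processes under Uncertainty and Related Nonlocal Equations}. PhD thesis, TU Dresden, 2016.

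\bibitem{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, 2nd edition, 2003.

\bibitem{KL} J.~Kim and S.-C. Lee. Logarithmic Hessian estimates for non-uniformly elliptic equations in non-divergence form. arXiv:2610.09494.

\bibitem{Kry80} N.~V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{Kry87} N.~V. Krylov. \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}. Reidel, 1987.

\bibitem{Kry20} N.~V. Krylov. On time inhomogeneous stochastic It\^o equations with drift in $L_{d+1}$. arXiv:2005.08831.

\bibitem{Lin} F.-H. Lin. Second derivative $L^p$-estimates for elliptic equations of nondivergent type. \emph{Proc. Amer. Math. Soc.}, 96, 1986.

\bibitem{Low} G.~Lowther. Nondifferentiable functions of one-dimensional semimartingales. \emph{Ann. Probab.}, 38, 2010.

\bibitem{MT} M.~Mania and R.~Tevzadze. Semimartingale functions of a class of diffusion processes. \emph{Theory Probab. Appl.}, 45, 2001.

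\bibitem{Men} U.~Menne. Second order rectifiability of integral varifolds of locally bounded first variation. \emph{J. Geom. Anal.}, 23, 2013.

\bibitem{Nad} N.~S. Nadirashvili. Some differentiability properties of solutions of elliptic equations with measurable coefficients. \emph{Math. USSR-Izv.}, 27, 1986.

\bibitem{NN14} A.~Neufeld and M.~Nutz. Measurability of semimartingale characteristics with respect to the probability law. \emph{Stochastic Process. Appl.}, 124, 2014.

\bibitem{NN17} A.~Neufeld and M.~Nutz. Nonlinear L\'evy processes and their characteristics. \emph{Trans. Amer. Math. Soc.}, 369, 2017.

\bibitem{NvH} M.~Nutz and R.~van Handel. Constructing sublinear expectations on path space. \emph{Stochastic Process. Appl.}, 123, 2013.

\bibitem{Pro} P.~E. Protter. \emph{Stochastic Integration and Differential Equations}. Springer, 2nd edition, 2005.

\bibitem{Sav} O.~Savin. Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations}, 32, 2007.

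\bibitem{Tso} K.~Tso. On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations. \emph{Comm. Partial Differential Equations}, 10, 1985.

\bibitem{Wan} Y.~Wang. Small perturbation solutions for parabolic equations. \emph{Indiana Univ. Math. J.}, 62, 2013.

\bibitem{XZ} L.~Xie and X.~Zhang. Ergodicity of stochastic differential equations with jumps and singular coefficients. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56, 2020. arXiv:1705.07402.

\bibitem{Yor} M.~Yor. Sur le balayage des semi-martingales continues. In \emph{S\'eminaire de Probabilit\'es XIII}, Springer, 1979.

\end{thebibliography}

\end{document}
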